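\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz,cite}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\def\calP{\mathcal{P}}
\def\calB{\mathcal{B}}
\def\calI{\mathcal{I}}
\def\calL{\mathcal{L}}
\def\spmb{S\!P\!M_{\calB}}
\def\visb{V\!i\!s_{\calB}}
\def\Psibb{\Psi_{\calB}(\calB)}

\title{Boundary Shortest Path Map Equivalence Decompositions\\
via Univariate Envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-0.4in}
\begin{abstract}
Let $\calP$ be a polygonal domain with $n$ vertices and boundary $\calB$.
As a source moves along $\calB$, the restriction of its shortest path map to
$\calB$ changes at finitely many positions, which cut $\calB$ into a
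decomposition $\Psibb$. Wang recently proved that $\Psibb$ and an associated
lower envelope of bivariate functions have size $O(n^{4+\epsilon})$ and can be
computed in $O(n^{4+\epsilon})$ time. The proof combines a two-level weighted
partition of $\calB\times\calB$ with the Halperin--Sharir theorem on envelopes
of surface patches. We give a proof that needs neither: the triangle inequality
reduces the problem to envelopes of functions of one variable. It also improves
the size to $O(n^4\log^* n)$ and the time to $O(n^4\log n\log^* n)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\calP$ be a closed polygonal region in the plane, possibly with holes,
that has $n$ vertices, and let $\calB$ be its boundary. A source $t\in\calB$
divides the edges of $\calB$ into maximal segments on which the shortest path
from $t$ has a fixed vertex sequence. This division is the \emph{boundary
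shortest path map} $\spmb(t)$. Two such maps are \emph{equivalent} if they list
the same vertex sequences, in the same order, along every edge (its endpoints
included). The \emph{SPM-equivalence decomposition} $\Psibb$ divides the edges
of $\calB$ into maximal segments of sources with equivalent maps.

Decompositions of this kind were introduced by Chiang and Mitchell~\cite{CM} for
two-point shortest path queries. For two query points on $\calB$, Bae and
Okamoto~\cite{BO} obtained $O(\log n)$ query time with $O(n^5\log^* n)$ space by
constructing a lower envelope of path lengths over $\calB\times\calB$. De Berg,
Miltzow, and Staals~\cite{BMS} reduced the space to $O(n^{4+\epsilon})$, for any
constant $\epsilon>0$. Wang~\cite[Theorem~1 and Corollary~1]{W} then showed that
the envelope itself, denoted by $\calL(F)$ and defined in
Section~\ref{sec:functions}, has $O(n^{4+\epsilon})$ vertices, that $\Psibb$ has
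size $O(n^{4+\epsilon})$, and that both can be found within that time.

In this paper, we give a simpler proof of these two statements, with slightly
stronger bounds (see Table~\ref{tab:results}). The decompositions of~\cite{W} in
which the source or the target ranges over all of $\calP$ are not considered here.

\begin{table}[h]
\caption{Bounds for the lower envelope $\calL(F)$ and the decomposition $\Psibb$.}
\label{tab:results}
\centering
\vspace{0.1in}
\begin{tabular}{l|ll|l}
\toprule
 & Size & Construction time & Envelope theorem used\\
\hline
Wang~\cite{W} & $O(n^{4+\epsilon})$ & $O(n^{4+\epsilon})$ & bivariate~\cite{HaS,Sh}\\
This paper & $O(n^4\log^* n)$ & $O(n^4\log n\log^* n)$ & univariate~\cite{At,Sz}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{An overview of our approach}

Wang partitions one copy of $\calB$ into $O(n)$ intervals. Each interval defines
weights on the other copy, which is then partitioned according to these weights.
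Every resulting rectangle is shown to carry $O(n)$ surface patches. The remaining
work is done by the near-quadratic bound for bivariate envelopes~\cite{HaS,Sh}
and a matching algorithm. That bound rests on random sampling and a recursive
charging scheme, on top of the theory of univariate envelopes.

We use only the univariate theory. Suppose that a vertex $u$ sees a whole segment
$I$ of an edge. Because the triangle spanned by $u$ and $I$ is empty, the points
of $I$ that are best reached from $t$ through $u$ form a \emph{single interval}.
As functions of $t$, the two ends of this interval are a maximum and a minimum of
explicit functions, one for each competing vertex $v$. A pair $(u,v)$ contributes
$O(n^2)$ arcs over all segments $I$. Thus we only have to take univariate
envelopes of $O(n^4)$ arcs in total. This gives both the bound and the algorithm.

The closest earlier argument is that of Bae and Okamoto~\cite{BO}, who already
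describe each region of the envelope as the set between two univariate envelopes.
(For general bivariate functions, a reduction to univariate envelopes goes back
to Schwartz and Sharir~\cite{SS}.) They do so separately in $O(n^3)$ blocks, in
each of which the visible vertices and their angular order are fixed. What we add
is that, if competitors are measured by geodesic distance, such a description
holds on all of $I\times\calB$, so that no blocks are needed. The exchange
argument behind this is a standard one for shortest paths; compare the intervals
of optimality of Mitchell, Mount, and Papadimitriou~\cite{MMP}.

\paragraph{Outline.}
Section~\ref{sec:pre} fixes notation and states the two classical facts that we
use. Section~\ref{sec:psibb} contains the proof.

\section{Preliminaries}
\label{sec:pre}

Let $V$ be the set of vertices of $\calP$. We write $\overline{pq}$ for a line
segment, $|pq|$ for its length, and $d(p,q)$ for the length of a shortest path in
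$\calP$. A point $p$ \emph{sees} $q$ if $\overline{pq}\subseteq\calP$, and
$\visb(p)$ is the part of $\calB$ that $p$ sees. Of the general position
assumptions in~\cite{W}, we keep only that no line contains three points of $V$.
As usual, an operation on $O(1)$ algebraic functions of constant degree takes
$O(1)$ time.

We parameterize the edges by arc length and regard $\calB$ as a union of $n$
disjoint closed intervals of the real line. Then $\calB\times\calB$ is a union of
rectangles, with $s$ as the horizontal and $t$ as the vertical coordinate.
(Gluing consecutive edges, as in~\cite{W}, identifies sides of these rectangles
and creates no new vertices.) A function of one variable \emph{has $m$ pieces} if
its domain splits into at most $m$ points and open intervals, on each of which it
is continuous and algebraic of constant degree.

\paragraph{Shortest path maps.}
The \emph{root} of a segment of $\spmb(p)$ is the last vertex $w$ on the shortest
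paths from $p$ to its interior points, or $p$ itself if $p$ sees them. On that
segment, $d(p,x)=d(p,w)+|wx|$.

\begin{fact}[\cite{HeS}]\label{fact:spm}
For any $p\in\calP$, the map $\spmb(p)$ has $O(n)$ segments and can be computed
in $O(n\log n)$ time. In particular, $d(p,\cdot)$ has $O(n)$ pieces on $\calB$.
\end{fact}

We compute $\spmb(u)$ for all $u\in V$ in $O(n^2\log n)$ time. Let $\calI_u$ be
the set of its closed segments of positive length with root $u$. They are
disjoint intervals and make up $\visb(u)$. Segments that belong to different
vertices $u$ are treated as different objects.

\paragraph{Univariate envelopes.}
The following is the classical bound on Davenport--Schinzel sequences, together
with the divide-and-conquer algorithm for envelopes.

\begin{fact}[\cite{At,Sz}; see also \cite{SA}]\label{fact:ds}
Given functions of one variable with $m$ pieces in total, their pointwise maximum
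and minimum have $O(m\log^* m)$ pieces and can be computed in
$O(m\log m\log^* m)$ time.
\end{fact}

\section{\texorpdfstring{The decomposition $\boldsymbol{\Psibb}$}{The decomposition}}
\label{sec:psibb}

\subsection{Defining functions}
\label{sec:functions}

We use the functions of~\cite{W}. For $u\in V$ and $s,t\in\calB$, let
$f_u(s,t)=|su|+d(u,t)$ if $s$ lies in a segment of $\calI_u$, and
$f_u(s,t)=\infty$ otherwise. An \emph{elementary function} is the restriction of
$f_u$ to $I\times J$, where $I\in\calI_u$ and $J$ is a segment of $\spmb(u)$. Let
$F$ be the set of these functions. Their lower envelope $\calL(F)$ is the graph
of $L=\min_u f_u$. Its vertices, edges, and faces are those of the subdivision of
$\calB\times\calB$ according to the set of elementary functions that attain $L$.

The value $L(s,t)$ is the length of a shortest $s$-$t$ path that visits a vertex
(cf.~\cite{CM,BMS}):
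\begin{equation}\label{eq:L}
L(s,t)=\min_{v\in V}\,\bigl(d(s,v)+d(v,t)\bigr).
\end{equation}
Indeed, $f_v(s,t)\ge d(s,v)+d(v,t)\ge f_u(s,t)$, where $u$ is the first vertex on
a shortest path from $s$ to $v$. In particular, $L$ is continuous.

For $u\in V$, $I\in\calI_u$, and $t\in\calB$, define
\[
C_I(t)=\{s\in I : f_u(s,t)=L(s,t)\}.
\]
With $u$ fixed, put $\phi_v(s)=d(s,v)-|su|$ and $\psi_v(t)=d(u,t)-d(v,t)$.
By~\eqref{eq:L},
\begin{equation}\label{eq:C}
C_I(t)=\bigcap_{v\in V}\,\{s\in I : \phi_v(s)\ge\psi_v(t)\}.
\end{equation}
The next lemma is the key step. It shows that every set in this intersection is
an interval.

\begin{lemma}\label{lem:interval}
If $a<s<b$ are points of $I$, then $\phi_v(s)\ge\min\{\phi_v(a),\phi_v(b)\}$ for
every $v\in V$.
\end{lemma}
\begin{proof}
A shortest path from $s$ to $v$ meets $\overline{ua}\cup\overline{ub}$ (see
Fig.~\ref{fig:triangle}). If $u,a,b$ are collinear, it does so at $s$. Otherwise,
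the triangle $uab$ lies in $\calP$ and contains no vertex off these two sides,
and the path cannot leave it through $\overline{ab}\subseteq\calB$. By symmetry,
assume that the path contains a point $x\in\overline{ua}$. Then
\[
d(a,v)+|su|\;\le\;|ax|+d(x,v)+|sx|+|xu|\;\le\;|au|+d(s,v),
\]
that is, $\phi_v(a)\le\phi_v(s)$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!30] (-2,0) rectangle (4,-0.55);
\draw[thick] (-2,0)--(4,0);
\draw (-1,0)--(1,2.2)--(3,0);
\draw[dashed] (1.3,0)--(1,2.2);
\draw[thick,red] (1.3,0)--(-1.6,1.9);
\fill (1,2.2) circle (1.5pt) node[above] {$u$};
\fill (-1.6,1.9) circle (1.5pt) node[above] {$v$};
\fill (-0.141,0.944) circle (1.5pt) node[above=2pt] {$x$};
\fill (-1,0) circle (1.5pt) node[below] {$a$};
\fill (1.3,0) circle (1.5pt) node[below] {$s$};
\fill (3,0) circle (1.5pt) node[below] {$b$};
\end{tikzpicture}
\caption{A path from $s$ to a vertex $v$ must meet $\overline{ua}$ or $\overline{ub}$.}
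\label{fig:triangle}
\end{figure}

For fixed $t$, the intervals $C_I(t)$ cover $\calB$ by definition. They also do
not overlap.

\begin{lemma}\label{lem:unique}
If $I\in\calI_u$ and $s$ lies strictly between the ends of $C_I(t)$, then
$f_w(s,t)>L(s,t)$ for all $w\ne u$.
\end{lemma}
\begin{proof}
Otherwise, among the vertices $w\ne u$ that attain $L(s,t)$, take one nearest to
$s$. Every vertex on $\overline{sw}$ attains $L(s,t)$ too, so only $u$ can lie in
the interior of $\overline{sw}$. If it does, then $d(u,t)=|uw|+d(w,t)$, and $w$
sees the points $s'$ near $s$ on one side. For these points, $|s'w|<|s'u|+|uw|$
gives $f_w(s',t)<f_u(s',t)$. If it does not, then $w$ sees a neighborhood of $s$.
Since $\overline{su}$ has no vertex in its interior, $\overline{su}$ and
$\overline{sw}$ make different angles with the edge. Hence $f_w-f_u$ has a
nonzero derivative in $s$ and changes sign there. In both cases, some points
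arbitrarily near $s$ are not in $C_I(t)$, a contradiction.
\end{proof}

\subsection{\texorpdfstring{Computing the vertices of $\boldsymbol{\calL(F)}$}{Computing the vertices of the envelope}}
\label{sec:vertices}

Let $k(I,v)$ be the number of segments of $\spmb(v)$ that meet $I$. An interval
$[a,b]$ with $a>b$ is understood to be empty.

\begin{lemma}\label{lem:pair}
For $I\in\calI_u$ and $v\in V$, we have
$\{s\in I:\phi_v(s)\ge\psi_v(t)\}=[a_v(t),b_v(t)]$ for two functions $a_v,b_v$
that have $O(n\cdot k(I,v))$ pieces and can be computed within that time.
\end{lemma}
\begin{proof}
Let $k=k(I,v)$. The function $\phi_v$ is continuous and has $O(k)$ pieces on $I$.
By Lemma~\ref{lem:interval}, it is nondecreasing up to a maximum and
nonincreasing after it. Inverting these two monotone parts gives functions
$\alpha,\beta$ with $O(k)$ pieces such that
$\{s\in I:\phi_v(s)\ge c\}=[\alpha(c),\beta(c)]$ for all real $c$. (For
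$c>\max\phi_v$, take $\alpha(c)=\max I$ and $\beta(c)=\min I$.) Now let
$a_v=\alpha\circ\psi_v$ and $b_v=\beta\circ\psi_v$. By Fact~\ref{fact:spm},
$\psi_v$ has $O(n)$ pieces, and composing one piece with another gives $O(1)$
pieces.
\end{proof}

By~\eqref{eq:C},
\[
C_I(t)=[\ell_I(t),r_I(t)],\qquad\text{where}\quad
\ell_I=\max_{v\in V}a_v\quad\text{and}\quad r_I=\min_{v\in V}b_v .
\]
For fixed $u$ and $v$, we have $\sum_{I\in\calI_u}k(I,v)=O(n)$, because this sum
counts the intersecting pairs in two lists of $O(n)$ interior-disjoint intervals.
Hence the number of pieces that enter all these maxima and minima is
\[
\sum_{u\in V}\ \sum_{v\in V}\ \sum_{I\in\calI_u}O\bigl(n\cdot k(I,v)\bigr)=O(n^4).
\]
Let $N=n^4\log^* n$. By Fact~\ref{fact:ds}, the functions $\ell_I$ and $r_I$ have
$O(N)$ pieces in total and can be computed in $O(N\log n)$ time.

It remains to read off the envelope. For each $u$ and $I\in\calI_u$, cut the
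$t$-axis at the ends of the pieces of $\ell_I$ and $r_I$ and of the segments of
$\spmb(u)$. With $O(1)$ further cuts per interval, $r_I-\ell_I$ is positive,
zero, or negative throughout each open interval. This splits the region
$\{(s,t):s\in C_I(t)\}$ into \emph{parts}: \emph{trapezoids} with two curved
sides, where $\ell_I<r_I$; arcs, where $\ell_I=r_I$; and horizontal segments or
points, at the cuts. There are $O(N)$ parts altogether, and the set on which an
elementary function attains $L$ is a union of parts.

The parts cover $\calB\times\calB$, and by Lemma~\ref{lem:unique} the interior of
a trapezoid meets no other part. So the closed trapezoids tile
$\calB\times\calB$, forming a planar subdivision whose vertices are their
corners, and all other parts lie on its edges and vertices. Add the endpoints of
those parts as vertices. The set of elementary functions that attain $L$ is now
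constant on each edge and each face. Hence this subdivision, of size $O(N)$,
refines that of $\calL(F)$. A plane sweep builds it in $O(N\log n)$ time. We then
erase the edges and vertices at which that set does not change, which only
requires inspecting the incident trapezoids and the parts that end there. This
proves the following theorem.

\begin{theorem}\label{theo:envelope}
The number of vertices of $\calL(F)$ is $O(n^4\log^* n)$, and they can be found
deterministically in $O(n^4\log n\log^* n)$ time.
\end{theorem}

\subsection{\texorpdfstring{Computing $\boldsymbol{\Psibb}$}{Computing the decomposition}}

We let $t$ be the moving source. Call the $O(n^2)$ endpoints of the segments of
the maps $\spmb(v)$, $v\in V$, \emph{breakpoints}. They are vertices of $\Psibb$,
since at a breakpoint either an edge ends or the shortest path from $t$ to some
$v$ changes.

Let $\sigma$ be an open interval between consecutive breakpoints on an edge. For
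$t\in\sigma$, the shortest path from $t$ to each vertex has a fixed vertex
sequence, so we only need to follow the list of roots of $\spmb(t)$. Moreover, no
segment $\overline{st}\subseteq\calP$ contains two vertices; otherwise $t$ would
be an endpoint of a segment of $\calI_w$, where $w$ is the farther of the two.
Hence $\visb(t)$ keeps its combinatorial structure on $\sigma$. Each of its
endpoints is a fixed vertex, or the point where the ray from $t$ through a fixed
vertex hits a fixed edge.

Call the intervals $C_I(t)$ of positive length the \emph{tiles} of $t$. If $t$
does not see $s$, then $L(s,t)=d(s,t)$. Thus, outside $\visb(t)$, the tiles are
exactly the segments of $\spmb(t)$. Call a point a \emph{tip} if it is the entire
top or bottom side of a trapezoid.

\begin{lemma}\label{lem:event}
The map $\spmb(t)$ changes at $t_0\in\sigma$ if and only if there is a tip
$(s,t_0)$ such that $t_0$ does not see $s$.
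\end{lemma}
\begin{proof}
Let $t$ approach $t_0$ from either side. Eventually the tiles of $t$ are the
cross-sections of a fixed list of trapezoids, and they converge to intervals that
cover $\calB$. As $L$ is continuous, the limit of $C_I(t)$ lies in $C_I(t_0)$. By
Lemma~\ref{lem:unique}, the tiles of $t_0$ are therefore exactly the limits of
positive length. So the list of tiles changes only by losing those that shrink to
tips.

Next, let $s$ be an endpoint of $\visb(t_0)$. Then $\overline{st_0}$ contains
exactly one vertex, which is the unique minimizer in~\eqref{eq:L} at $(s,t_0)$
and hence also nearby. So a fixed neighborhood of $s$ in its edge stays within a
single tile, and the list of roots does not change near $s$. Elsewhere, a tile
that shrinks to a visible point is eventually contained in $\visb(t)$ and does
not affect the map, while a tile that shrinks to an invisible point is a segment
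of the map that disappears.
\end{proof}

There are $O(N)$ tips. To test them, we compute $\visb(t)$ for one point $t$ of
each interval $\sigma$, in $O(n^3\log n)$ total time by Fact~\ref{fact:spm}, and
store its endpoints as functions of $t$. Binary search then tests each tip in
$O(\log n)$ time. Sorting the breakpoints together with the $t$-coordinates of
the invisible tips yields $\Psibb$.

\begin{corollary}\label{coro:psibb}
The decomposition $\Psibb$ has size $O(n^4\log^* n)$ and can be constructed in
$O(n^4\log n\log^* n)$ time. In particular, both bounds are $O(n^{4+\epsilon})$
for every $\epsilon>0$.
\end{corollary}

\paragraph{Remark.}
Wang~\cite[Section~7.1]{W} converts $\Psibb$ into a data structure of size
$O(n^2+|\Psibb|)$ that returns the distance between two points of $\calB$ in
$O(\log n)$ time. By Corollary~\ref{coro:psibb}, that structure takes
$O(n^4\log^* n)$ space, compared with the bound $O(n^{4+\epsilon})$
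in~\cite{BMS,W}.

\end{document}
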